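\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\def\eps{\varepsilon}
\def\pa{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Complete Classification of Diophantine Unfoldings\\ of the Polycycle ``Tears of the Heart''}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generic three-parameter unfoldings of the polycycle ``tears of the heart'' are structurally unstable. We classify them up to weak topological equivalence, under a Diophantine condition that holds for almost all values of the coefficients. Besides the topological type of the unperturbed field there are exactly three invariants: the two characteristic numbers and the phase shift between the winding separatrices. One of the tools is a transversality lemma for all saddle connections and parabolic cycles of the family. Another is an isotopy construction for bifurcation diagrams whose strata accumulate to each other.
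\end{abstract}

\section{Introduction}

\subsection{Tears of the heart}

Let $v_0$ be a $C^\infty$ vector field on the two-sphere with a polycycle $\gamma$ formed by two hyperbolic saddles $L$ and $M$, a separatrix loop of $L$ (the tear), and two connections between $L$ and $M$ (the heart). The tear and the heart lie outside each other, and the two free separatrices of $M$ lie inside the heart. The characteristic numbers $\lambda,\mu$ of $L,M$ satisfy
\[
\lambda<1,\qquad \Lambda:=\lambda^2\mu>1 .
\]
Exactly one separatrix, that of a saddle $E$, winds onto $\gamma$ from the outside. Exactly one separatrix, that of a saddle $I$, winds off the loop from the inside. All singular points and cycles are hyperbolic, and there are no other saddle connections. By a \emph{family} we mean a smooth local three-parameter unfolding of such a field in which the splittings of the three connections form a coordinate system on the base.

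Ilyashenko, Kudryashov and Schurov \cite{IKS} disproved a conjecture of Arnold by showing that these families are structurally unstable: the number $A=-\ln\lambda/\ln\Lambda$ is a topological invariant. Goncharuk and Kudryashov \cite{GK} found a second invariant $\tau$ and conjectured that $\lambda$ and $\mu$ are invariants separately. Ilyashenko, Minkov and Shilin \cite{IMS1} confirmed this for a residual set of families, whose coefficients form a set of measure zero, and found there a fourth invariant $\Xi$.

All these invariants come from one line in the base, on which the heart is unbroken. In \cite{IMS2} it is shown that, for almost all coefficients, $A$ and $\tau$ classify the restrictions of the families to this line. That paper leaves open the classification of the three-parameter families themselves. It also asks whether their bifurcation diagrams carry further invariants, such as knots or links. Here we solve this classification problem.

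\subsection{A complete set of invariants}

Take a transversal to the loop with a smooth coordinate vanishing on the loop. Let $z_0,z_1,\dots$ be its successive intersections with the winding separatrix of $E$. Let $z_0',z_1',\dots$ be those with the winding separatrix of $I$, in backward time. Put
\[
T_E=\lim\Lambda^{-n}\bigl|\ln|z_n|\bigr|,\qquad
T_I=\lim\lambda^{n}\bigl|\ln|z'_n|\bigr|,\qquad
\tau=\frac{\ln(T_I/T_E)}{\ln\Lambda}.
\]
Another choice of $z_0,z_0'$ changes $\tau$ by an element of $\mathbb Z+A\mathbb Z$. The class $\tau\bmod(1,A)$ is, up to sign, the invariant of \cite{GK,IMS1}. We also need an explicit function $\varphi$ of $\lambda$ and $\mu$:
\begin{equation}\label{eq:phi}
\psi(u)=\frac{\min(u,\ \lambda u+1-\lambda)}{\Lambda},\qquad
R=\lim_{n\to\infty}\Lambda^n\psi^n(1/\lambda),\qquad
\varphi=\frac{\ln R}{\ln\Lambda}.
\end{equation}
The sequence under the limit is eventually constant.

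\medskip
\textbf{Definition.} The field $v_0$ and its unfoldings are \emph{Diophantine} if $\lambda,\mu,A$ are irrational and
\begin{equation}\label{eq:dio}
\frac{\dist(Ak+\sigma,\mathbb Z)}{k\lambda^k}\to\infty\quad(k\to+\infty)\qquad\text{for }\sigma=\tau\text{ and for }\sigma=\tau+\varphi .
\end{equation}

For fixed $\lambda,\mu$, the values of $\tau$ that violate \eqref{eq:dio} form a set of Hausdorff dimension zero. So almost every triple $(\lambda,\mu,\tau)$ is Diophantine.

\begin{theorem}\label{thm:main}
Two Diophantine families $\{v_\alpha\}$ and $\{\tilde v_\alpha\}$ are weakly topologically equivalent if and only if $v_0$ and $\tilde v_0$ are orbitally topologically equivalent and
\[
\lambda=\tilde\lambda,\qquad\mu=\tilde\mu,\qquad\tau=\tilde\tau\mod(1,A).
\]
\end{theorem}

\begin{corollary}
All families that unfold one Diophantine field are weakly topologically equivalent.
\end{corollary}

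As far as we know, Theorem~\ref{thm:main} is the first complete classification of almost all members of an open set of structurally unstable families on the sphere. The homeomorphism of the bases is obtained from an ambient isotopy of the bifurcation diagrams. Hence knots and links give no further invariants.

\begin{remark}
Some arithmetic condition is needed, since the Liouvillian families of \cite{IMS1} have the extra invariant $\Xi$. The ``only if'' part applies a fortiori to the moderate equivalence of \cite{IKS}. We do not claim the ``if'' part for that equivalence.
\end{remark}

\subsection{Transversality of the bifurcation surfaces}

By a \emph{degeneracy} of a vector field we mean a saddle connection or a non-hyperbolic cycle. The bifurcation diagram is a countable union of surfaces, each corresponding to a degeneracy. The core of the paper is the following fact.

\begin{lemma}\label{lem:intro}
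In a Diophantine family, at every small nonzero value of the parameter, the equations of the degeneracies present have linearly independent differentials.
\end{lemma}

Transversality can fail in only two ways. The first is a near coincidence of a connection of $E$ and a connection of $I$ close to the line studied before. The second is a tangency that occurs away from that line, when both connections $LM$ and $MI$ are present. These are the two resonances in \eqref{eq:dio}, and the second one makes $\lambda$ an invariant.

We join two families with equal invariants by a path and prove Lemma~\ref{lem:intro} along the whole path (Sections~\ref{sec:maps} and~\ref{sec:trans}). Then we integrate a vector field tangent to the strata (Section~\ref{sec:iso}). This follows the method of Thom, Mather and Verdier \cite{Ver}. However, our stratification is not locally finite, and Verdier's Lipschitz condition has to be replaced by an Osgood one. The ``only if'' part is proved in Section~\ref{sec:inv}.

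\subsection{Definitions}

\textbf{Definition.} Two local families are \emph{weakly topologically equivalent} if there is a germ of a homeomorphism $h\colon(\mathbb R^3,0)\to(\mathbb R^3,0)$ such that $v_\alpha$ and $\tilde v_{h(\alpha)}$ are orbitally topologically equivalent for all $\alpha$.

\medskip
For small $s\neq0$ put
\[
\ell(s)=\bigl|\ln|s|\bigr|\cdot\ln\bigl|\ln|s|\bigr|,\qquad\omega(s)=|s|\,\ell(s),\qquad\omega(0)=0 .
\]
Note that $\int_0ds/\omega(s)=\infty$. The signs $\lesssim$ and $\asymp$ denote estimates up to constant factors. The letter $\Theta$ stands for any positive quantity bounded away from $0$ and $\infty$. The signs $o(1)$ and $\ll$ refer to shrinking first the transversals and then the base. In a formula with differentials, $O(f)$ is a 1-form of norm $O(f)$. Tangent vectors act on functions as derivations.

\section{The monodromy maps}\label{sec:maps}

\subsection{Preliminary remarks}

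Let $u_1,s_1$ be the unstable and stable separatrices of $L$ that form the loop of $v_0$. Let $u_2,s_3$ form the connection $LM$, and $u_3,s_2$ the connection $ML$. The winding separatrices are denoted by $E$ and $I$, like their saddles.

A smooth family is $C^r$ orbitally linearizable, for any finite $r$, near a saddle whose characteristic number at $\alpha=0$ is irrational \cite{IYa}. We fix a large $r$. Then there are coordinates $z,y,x$ on transversals to $s_1,s_2,s_3$, vanishing on these separatrices and positive outside $\gamma$, in which the transition maps are
\[
\begin{array}{lll}
y\mapsto z=Z(y)=g_1(y^\lambda), & z\mapsto x=X(z)=g_2(z^\lambda), & x\mapsto y=Y(x)=g_3(x^\mu),\\[2pt]
z\mapsto z=Z_-(z)=g_1(-|z|^\lambda), & y\mapsto x=X_-(y)=g_2(-|y|^\lambda).
\end{array}
\]
The first row applies to positive arguments and the second to negative ones. Orbits with $x<0$ leave along a free separatrix of $M$. The $g_i$ are increasing diffeomorphisms, and $g_i,\lambda,\mu$ depend $C^r$-smoothly on the parameter. We use the coordinates
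\[
\alpha=(a,b,c)=(g_1(0),g_2(0),g_3(0))
\]
on the base. The separatrices $E$ and $I$ pass through points $z_E>0$ and $z_I<0$.

Consider two Diophantine families with equal $\lambda,\mu$ and $\tau\bmod(1,A)$. Moving the points $z_E,z_I$ along their separatrices, we make them small and achieve $\tau=\tilde\tau$. Interpolate the maps $g_i$ and the exponents linearly in $t\in[0,1]$.

At $\alpha=0$ the limits $T_E,T_I$ are smooth functions of $t$ and of the initial point $z$. They equal $|\ln|z||+O(1)$ and have nonzero derivative in $z$. Indeed, in the coordinate $\ln|z|$ the return maps are affine up to terms that are $O(|z|^\eps)$ together with their derivatives, and the iterates tend to zero doubly exponentially. So we can interpolate $z_E$ and $z_I$ in such a way that $T_E$ and $T_I$ are linear in $t$. Then $\tau$ is constant. A single family is treated as a constant path.

For each $q=(\alpha,t)$ these data define a flow in a neighborhood of $\gamma$. Put $N=(\Omega\setminus\{0\})\times[0,1]$, where $\Omega$ is a small ball. In estimates, $\lambda,\mu,\Lambda$ denote the values at $q$; they differ from the unperturbed ones by $O(|\alpha|)$.

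We often use the following rule. If $f(\xi)=g(\xi^\nu)$ is a transition map, then
\begin{equation}\label{eq:incr}
\Delta:=f(\xi+s)-f(\xi)\asymp s(\xi+s)^{\nu-1},\qquad d_q\ln\Delta=O(|\ln(\xi+s)|),
\end{equation}
and the derivatives of $\ln\Delta$ in $\xi$ and $s$ are those for $f=\xi^\nu$, up to a factor $1+o(1)$. To see this, write $\Delta$ as $(\xi+s)^\nu-\xi^\nu$ times a mean value of $g'$.

\subsection{The list of degeneracies}

For $a<0$ define $y_1\asymp|a|^{1/\lambda}$ by $Z(y_1)=0$. For $a\ge0$ put $y_1=0$. The return map $F$ of the $y$-transversal is increasing. It has the \emph{outer branch} $Y\circ X\circ Z$ on $y>y_1$ and the \emph{inner branch} $Y\circ X_-$ on $y<0$, each defined where $x>0$.

For $a<0$, orbits from the segment $(0,y_1)$ enter the loop. In this case $I$ has a unique point $-\zeta\in[a,0)$ on the $z$-transversal, and we define $y_I\in[0,y_1)$ by $Z(y_I)=-\zeta$. The points $0,y_I,y_1$ belong to $s_2,I,s_1$; we call them \emph{targets} and denote them by $\bar y$. Put
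\[
p=\begin{cases}Y(b),&b>0,\\c,&b\le0,\end{cases}\qquad\eta=y_1-p,\qquad\nu_\infty=\frac{\mu-1}{1-\lambda}>\mu .
\]
For $b>0$, the inner branch begins at the point $y_3\asymp-b^{1/\lambda}$ of $s_3$.

\begin{lemma}\label{lem:cycles}
On the inner branch $F''>0$. On the outer branch $F'=1$ implies $F''<0$. Cycles of $Z_-$ are hyperbolic.
\end{lemma}

\begin{proof}
The maps $X_-$ and $Y$ are convex, and $Z_-'\gg1$. On the outer branch, $F'=1$ gives $x^{\mu-1}\asymp(yz)^{1-\lambda}$ and
\[
(\ln F')'=-\Theta/y-\Theta y^{\lambda-1}/z+\Theta x^{-\mu}.
\]
Let $m=\min(y,zy^{1-\lambda})$. Then $yz\ge m^{1+\lambda}$, so $x^\mu\gtrsim m^{\mu(1-\lambda^2)/(\mu-1)}\gg m$, because $\Lambda>1$.
\end{proof}

Thus all non-hyperbolic cycles are parabolic of multiplicity two.

\begin{lemma}\label{lem:list}
A point of $N$ has at most one degeneracy of each of the following types, and no others:
\begin{itemize}
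\item[\rm J:] $u_1\to s_1$ (that is, $a=0$) or $u_1\to I$;
\item[\rm O:] a connection from $E$, the loop $u_1\to s_2$, or an outer parabolic cycle;
\item[\rm P:] $u_2\to s_2$, $I$ or $s_1$;
\item[\rm U:] $u_3\to s_2$, $I$ or $s_1$, or an inner parabolic cycle;
\item[\rm W:] a connection from $u_1$, $u_2$ or $u_3$ to $s_3$.
\end{itemize}
Moreover:
\begin{enumerate}
\item[\rm(a)] {\rm P} means that $b>0$ and $p=\bar y$. For $b\le0$, {\rm U} means that $p=\bar y$, and {\rm W} is one of the following: $b=0$; $X(a)=0$ with $a>0$; a loop of $M$, which excludes {\rm O}.
\item[\rm(b)] If $b>0$ and {\rm W} is present, then $c\le y_3$ and $p<0$.
\item[\rm(c)] If $b>0$ and {\rm U} is present, then $p\gtrsim b^{\nu_\infty}$.
\item[\rm(d)] If $b\ge0$ and {\rm O} is present, then $p<y_1$. If also $a<0$ and $p\ge0$, then $\eta\,y_1^\lambda\gtrsim b^{\nu_\infty}$.
\end{enumerate}
\end{lemma}

\begin{proof}
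Orbits of $F$ are monotone. The separatrices $u_3,u_2,u_1$ reach the $y$-transversal at the points $c$, $p$ (if $b>0$) and $p_1=Y(X(a))$ (if $a>0$ and $X(a)>0$). All values of $F$ exceed $c$. Those of the inner branch are below $p$, and those of the outer branch are above $p$ and $p_1$. Hence $u_3$ moves upwards, while $u_2$ and $u_1$ move away from $[0,y_1]$ if they miss it. This gives the list.

By Lemma~\ref{lem:cycles}, $F\le\mathrm{id}$ on the outer branch if this branch has a parabolic cycle, and $F\ge\mathrm{id}$ on the inner branch if that one has. Such a cycle stops $E$, respectively $u_3$. At the left end of the outer branch, $F'$ tends to $0$ if $x\to0$, and to $\infty$ otherwise. In the first case there is no outer parabolic cycle. In the second case, if $F(y_1+)\ge y_1$, then $F>\mathrm{id}$ near $y_1$; this stops $E$ and again excludes an outer parabolic cycle. We get the uniqueness in each type, (a), and the first part of (d).

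In (b), an orbit passes through $y_3$, so $c\le y_3$; and $p-c\asymp b^\mu\ll|y_3|$.

In (c), $p>0$. If $c\ge-p$, then $p\gtrsim b^\mu$. Otherwise $F(-p)\ge-p$, whence $b^{\mu-1}p^\lambda\lesssim p$.

In (d), the inequality $F(y_1+\eta)\le y_1+\eta$ and \eqref{eq:incr} give $b^{\mu-1}(\eta y_1^{\lambda-1})^\lambda\lesssim\eta$.
\end{proof}

The polycycles that occur in $N$ are therefore single loops and the following four polycycles with two edges: the \emph{heart} $b=c=0$; the two \emph{lunes} $b=0$, $c=y_1>0$ and $X(a)=c=0$, $a>0$; the \emph{figure eight} $a=p=0$. The monodromic ones have exponents $\lambda$, $\lambda^2$, $\mu$ or $\lambda\mu$, all different from $1$.

\subsection{The differential of the connection equation}

A connection has an equation $\delta=0$, where $\delta$ is the coordinate of the unstable separatrix minus that of the stable one on the last transversal. For a parabolic cycle, $\delta$ is the extremal value of $F(y)-y$. The \emph{form} of a degeneracy is $\theta=d\delta$, up to a positive factor.

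By the chain rule, $\theta$ is a sum over the steps of the orbit. Each term is the variation of the step with $q$, multiplied by a positive \emph{weight}, the derivative of the composition of the later steps. We may use any $q$-dependent coordinates between the steps.

\begin{lemma}\label{lem:form}
Let $q\in N$ or $q=(0,t)$, and let $\delta_1,\dots,\delta_r$ be the equations of the degeneracies of $q$. The form of any degeneracy of a nearby point is
\begin{equation}\label{eq:form}
\theta=\sum_i w_i\bigl(d\delta_i+O(\omega(\delta_i))\bigr),
\end{equation}
where $w_i\ge0$ is the total weight of its passages along the $i$-th degeneracy of $q$.
\end{lemma}

For $q=(0,t)$ the equations are $a,b,c$, and we denote the weights by $w_a,w_b,w_c$.

\begin{proof}
The claim is trivial for the continuation of a parabolic cycle of $q$. Any other orbit in question consists of passages close to the connections of $q$, crossings of neighborhoods of vanished parabolic cycles, and boundedly many regular pieces. Each regular piece adjoins such a crossing or a winding around a monodromic polycycle of $q$.

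\emph{Passages along connections.} Suppose that a passage of weight $w$ leaves a saddle at distance $s$ from the unstable separatrix. It arrives at distance $\sigma=\delta_i+g(s)$ from the stable one, where $g(0)=0$, $g'>0$. Its contribution, including the variation of the exponent at the first saddle, is $w\,d\delta_i+O(Q)$ with $Q=w|g(s)\ln|s||$.

Call the passage \emph{deep} if $|g(s)|\le2|\delta_i|$. Then $Q\lesssim w\,\omega(\delta_i)$. The other passages keep the side of the connection. So a maximal run of them either has bounded length or goes around a monodromic polycycle. In the latter case $|\ln|s||$ is multiplied at each turn by the exponent of the polycycle, up to a bounded additive term.

For the next passage we have $|s'|=|\sigma|^\nu$, hence
\[
Q'=w|\sigma\ln|\sigma||\,(1+O(s')).
\]
So along a run $Q$ changes by factors $(1+\delta_i/g(s))(1+O(1/|\ln|s||))$. Their deviations from $1$ are summable, so $Q$ is constant along the run up to a bounded factor.

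A run around an attracting polycycle is followed by a deep passage, with data $w,s$. The run has $O(\ln|\ln|s||)$ terms, so its total error is $O(w\,\omega(s))=O(w\,\omega(\delta_i))$. For a repelling polycycle we use the preceding deep passage and $\sigma$ in the same way. A run of bounded length is charged to an adjacent deep passage or regular piece. A parabolic cycle close to a polycycle contains a deep passage, since otherwise its multiplier is far from $1$.

\emph{Crossings of a vanished cycle.} Center the coordinate $\xi$ at the point where $F'=1$. Then $d_qF=d\delta_i+O(\xi^2)$, and the steps have length $\asymp|\delta_i|+\xi_j^2$. There are $\asymp|\delta_i|^{-1/2}$ steps. By bounded distortion their weights are $\asymp w/(|\delta_i|+\xi_j^2)$, where $w$ is the weight at the exit. So the total weight is $\asymp w|\delta_i|^{-3/2}$, and the total error is $O(w|\delta_i|^{-1/2})$.

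\emph{Regular pieces.} Such a piece, or the variation of $z_E$ or $z_I$, gives an error of the order of its weight. This is bounded by the error of the adjoining crossing or winding.
\end{proof}

\subsection{Asymptotics of the sparkling saddle connections}

For $a<0$ put $l=|\ln|a||$ and $l'=|\ln\zeta|$. Define the \emph{index} $k$ by $Z_-^k(-\zeta)=z_I$. Note that J is present when $\zeta=|a|$.

\begin{lemma}\label{lem:I}
For $a<0$ there is $\kappa\asymp|a|\zeta^{-\lambda}$ such that
\begin{equation}\label{eq:zeta}
d\ln\zeta=-\kappa\,d\ln|a|+O\bigl((1+\kappa)\ell(a)\bigr),\qquad
d(|a|-\zeta)=(1+o(1))\,d|a|+O(\omega(a)).
\end{equation}
There is a form $\iota=da+O(\omega(a))$, which is the form of {\rm J} if {\rm J} is present, such that each of the gaps $g=y_I$, $y_1$, $y_1-y_I$ satisfies $dg=O(g\,\ell(a))$ on $\ker\iota$.
\end{lemma}

\begin{proof}
Let $\zeta_1=-Z_-(-\zeta)$. The orbit from $-\zeta_1$ to $z_I$ is a single run around the loop. By the previous proof, $d\zeta_1=-\eps\,d|a|+O(\omega(\zeta_1))$ with $0\le\eps\ll1$. Since $\zeta_1-|a|\asymp\zeta^\lambda$, we get the first formula; the error $O(l')$ from the exponent is $O((1+\kappa)l)$. The second formula follows because $\kappa\zeta\ll|a|$.

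If $\kappa\le1$, take $\iota$ proportional to $dy_I$, or to $d(|a|-\zeta)$ when $y_I=0$. If $\kappa>1$, take it proportional to $d\zeta$. Then apply \eqref{eq:incr} to $Z(y_I)-Z(0)=|a|-\zeta$ and $Z(y_1)-Z(y_I)=\zeta$.
\end{proof}

Let $z_0=z_E,z_1,\dots$ be the successive points of $E$. On the line $b=c=0$, parts (a) and (b) of the next lemma are contained in \cite{IMS1}.

\begin{lemma}\label{lem:asym}
Let $a<0$, $0\le b\lesssim|a|$ and $|c|\le y_1$. In {\rm(a)} and {\rm(b)} the exponents are the unperturbed ones.
\begin{enumerate}
\item[\rm(a)] $\min(l,\lambda l')=\lambda^{1-k}T_I+O(1)$.
\item[\rm(b)] $|\ln z_j|=\Lambda^jT_E+O(1)$ as long as $z_j\ge|a|$. If $c\le0$ and $z_m=0$, then $l=\Lambda^mT_E+O(1)$.
\item[\rm(c)] Let $b=0$, $c=y_I$, and let $z^{(n)}$ be the $n$-th preimage of $z=0$ under $Z\circ Y\circ X$. For fixed $n\ge1$, $|\ln z^{(n)}|=l\,\psi^n(l'/l)+O(1)$.
\end{enumerate}
\end{lemma}

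\begin{proof}
While $z_j\ge|a|^\eps$, with a small fixed $\eps$, the return map differs from the unperturbed one by a factor $1+O(|a|^{1/2})$. The accumulated error in the limit that defines $T_E$ is then $O(l|a|^{1/2})$. After that there are boundedly many steps with $z_{j+1}\asymp z_j^\Lambda$. If $c\le0$ and $z_m=0$, then $z_{m-1}^\Lambda\asymp|a|$. This proves (b). The same argument applies to $I$ up to the point $\zeta_1\asymp\max(|a|,\zeta^\lambda)$, and gives (a).

In (c), let $z'$ be the image of $z$, and put $K=z'+\zeta$, $D=Y(X(z))-c\asymp z^{\lambda\mu}$. Then $K=Z(c+D)-Z(c)\asymp D(c+D)^{\lambda-1}$, and $(c+D)^\lambda\asymp\max(K,|a|)$. Hence
\[
z^\Lambda\asymp K^\lambda\max(K,|a|)^{1-\lambda}.
\]
Here $K=\zeta$ at the first backward step, and $K\asymp z'$ at the later ones.
\end{proof}

\begin{corollary}\label{cor:res}
If $\Omega$ is small, the following do not occur.
\begin{enumerate}
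\item[\rm(R1)] $u_1\to I$ and $E\to s_1$, with $0\le b\lesssim|a|$ and $-y_1\le c\le0$.
\item[\rm(R2)] $b=0$, $c=y_I$ and $E\to s_1$, with $\lambda l'=l+O(\ln l)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case $\Lambda^mT_E=\lambda^{-k}T_I+O(1)$, so $m=Ak+\tau+O(\lambda^k)$. In the second case fix $n$ with $\Lambda^{n-2}>R$, and use $z_{m-n}=z^{(n)}$. We get $\Lambda^mT_E=R\lambda^{1-k}T_I+O(k)$, so $m=A(k-1)+\tau+\varphi+O(k\lambda^k)$. Both contradict \eqref{eq:dio}.
\end{proof}

\section{Transversality: proof of Lemma~\ref{lem:intro}}\label{sec:trans}

Call a vector $\xi$ at a point of $N$ \emph{admissible} if $\xi t=1$ and the forms of all degeneracies of this point vanish on $\xi$. Let $\mathcal K\subset N$ be the set where $a\ge0$ and $E$ stays on the outer branch forever. It is closed, since it is the part of $\{a\ge0\}$ where the outer branch, extended to its left end, has a fixed point. We prove a stronger version of Lemma~\ref{lem:intro}.

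\begin{lemma}\label{lem:trans}
At every point of $N$ the forms of the degeneracies are linearly independent on $\ker dt$. At every point of $\mathcal K$ there is an admissible vector with $|\xi\alpha|\lesssim\omega(|\alpha|)$.
\end{lemma}

\subsection{Reduction to two cases}

Apply \eqref{eq:form} at the origin. The weight decreases strongly at a passage near $L$ and increases strongly at a passage near $M$. So a degeneracy that meets the $y$-transversal and does not start at $u_1$ has $w_a,w_b\ll w_c$: its form is close to $dc$. The same holds for the loop $u_1\to s_2$ when $b=0$.

The degeneracies that miss the $y$-transversal are J, whose form is close to $da$; the connection $b=0$; and the connection $X(a)=0$, which has $w_c=0$ and excludes the previous two. So if at most one degeneracy meets the $y$-transversal, the normalized forms are uniformly independent, and both claims follow from \eqref{eq:form}.

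By Lemma~\ref{lem:list}, there remain three cases, in each of which J may also be present:
\begin{enumerate}
\item[(i)] $a<0$, $0\le p\le y_1$, and at least two of O, P, U are present; W can only be $b=0$;
\item[(ii)] $b>0$, and O and W are present;
\item[(iii)] $a\ge0$, $b<0$, $c=0$, and $E\to s_3$.
\end{enumerate}
In case (iii) the form of O has $w_b>0$, and independence is clear from \eqref{eq:form}. Only case (ii) meets $\mathcal K$.

Below we evaluate forms step by step on suitable vectors $\pa$. The variation of $z_E$ adds a term $O(w_0|\pa|)$, where $w_0$ is the weight of $z_E$. The weight $w_j$ of $z_j$ satisfies $w_jz_j\ge C^{-j}w_0$ for fixed $j$, while $z_j$ decreases doubly exponentially. So whenever all steps have a definite sign, this term is absorbed by the $j$-th turn, for a large fixed $j$. We will not mention it again.

\subsection{Case (i): two degeneracies}\label{sec:two}

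Consider a turn $z\mapsto x\mapsto y\mapsto z'\ge0$ of O. Put
\[
D=Y(x)-p,\qquad K=Z(p+D)-Z(p),\qquad\zeta'=-Z(p),\qquad\text{so that }z'=K-\zeta'.
\]
We use $X(z)-b$ as the coordinate between the turns. Thus the variation of the passage $z'\mapsto X(z')-b$ is counted in this turn. It amounts to a shift of $z'$ by $O(z'|\ln z'|)=O(K|\ln K|)$.

We have $|\ln K|\lesssim|\ln x|$. Indeed, $K\gtrsim D\asymp x^\mu$ if $x\ge2b$, and otherwise $K\gtrsim\eta\gtrsim b^{\nu_\infty}$ by Lemma~\ref{lem:list}(d). By \eqref{eq:incr}, the variation of the turn along $\pa$, measured in $z'$, is
\begin{equation}\label{eq:O}
\Theta\frac Kx\,\pa b-\Theta\min(K,p^\lambda)\,\pa\ln p-\pa\zeta'+O(K|\ln x|)\,|\pa| .
\end{equation}
Also,
\begin{equation}\label{eq:small}
\min(K,|a|)\,\ell(a)\le K\ell(K)\lesssim K\ell(x)\ll K/x .
\end{equation}

For $b>0$, a step of U has the form $y'=p-D$ with $D=Y(b)-Y(x)$, $0\le x<b$. Except for the last step of a connection, $|y'|\le D$ and $D\ge p\gtrsim b^{\nu_\infty}$. Using $b-x$ as the coordinate between the steps, we find in the same way that the variation of a step is
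\begin{equation}\label{eq:U}
\pa p-\Theta\frac Db\,\pa b+O(D|\ln b|)\,|\pa| .
\end{equation}
In the last step, $D=p-\bar y$, and $\pa p$ is replaced by $\pa(p-\bar y)$.

Choose $\pa_1\in\ker dt\cap\ker\iota$ with $\pa_1b=1$ that keeps constant the distance from $p$ to the nearest target. Then $|\pa_1|\lesssim1$. By Lemma~\ref{lem:I}, $\pa_1(p-\bar y)=O(|p-\bar y|\ell(a))$ for every target, and so $\pa_1\zeta'=O(\zeta'\ell(a))$. The form of J vanishes on $\pa_1$, and so does the form of any equation $p=\bar y$.

By \eqref{eq:small}, every term \eqref{eq:O} is positive on $\pa_1$. If O ends at $I$, its last step contributes
\[
\Theta D/x+O(D|\ln x|)-\pa_1(y_I-p),\qquad D=y_I-p.
\]
This is positive too, since $y_1\gtrsim x^\mu$ or $y_1\gtrsim x^{\nu_\infty}$, so that $\ell(a)\lesssim\ell(x)$. If O ends at $s_3$, the last step contributes $\pa_1b=1$. Thus $\theta_{\rm O}(\pa_1)>0$.

If $b>0$ and U is present, then $y_1\ge p\gtrsim b^{\nu_\infty}$, so $\ell(a)\lesssim\ell(b)$, and every term \eqref{eq:U} is negative. Thus $\theta_{\rm U}(\pa_1)<0$.

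On the other hand, the forms of O, P, U are close to $dc$. So they are positive on the vector of $\ker dt\cap\ker\iota$ with $db=0$, $dc=1$. Hence any two of them are independent modulo $\iota$. It remains to consider O and U together with $b=0$, and O, P, U together.

\subsection{Case (i): the tangency}

Let $b=0$, and let O and U be present. Then $c=0$ or $c=y_I$, by Lemma~\ref{lem:list}(d). If $c=0$, then J is absent by (R1), and \eqref{eq:form} shows that $\theta_{\rm O}$ is independent of $db$ and $dc$.

Let $c=y_I>0$. Then J is absent, O is $E\to s_1$, and $\zeta'=\zeta$. Take $\pa\in\ker dt$ with $\pa b=0$ and $\pa c=\pa y_I=c$. We must show that $\theta_{\rm O}(\pa)\ne0$. By \eqref{eq:zeta}, $\pa|a|\asymp|\pa|\asymp c^\lambda$, and \eqref{eq:O} becomes
\[
-\Theta\min(K,c^\lambda)+\frac{\zeta c^\lambda}{|a|}\bigl(\Theta\kappa+o(1)\bigr)+O(K|\ln K|\,c^\lambda).
\]
Here $K\ge\zeta$, so $\min(K,c^\lambda)\gtrsim\zeta c^\lambda/|a|$. If $\kappa$ is less than a small constant, then $|\ln K|\lesssim l$, and the first term dominates at every turn.

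If $\kappa\ge1$, then $c^\lambda\asymp|a|$. The second term is $\Theta\kappa\zeta$, and the others are $O(Kl')$. The number of turns is $O(\ln l')$, because $K\lesssim z^\Lambda$. The logarithmic derivative of $K$ in $z$ is bounded, so the weights satisfy
\[
w_jK_j=w_jz_j+w_j\zeta\le Cw_{j+1}K_{j+1}+w_j\zeta .
\]
Therefore $\sum w_jK_j\le(l')^{C'}\zeta\sum w_j$, and $\theta_{\rm O}(\pa)>0$ if $\kappa\ge(l')^{C'+2}$.

For the remaining values of $\kappa$ we have $\lambda l'=l+O(\ln l)$, which is excluded by (R2).

\subsection{Case (i): three degeneracies}

Let O, P, U be present. Then $b>0$ and $0<p<y_1$, so $p=y_I$ and J is absent. The degeneracy O is $E\to s_1$ or a cycle, U is $u_3\to s_2$ or a cycle, and $c\le0$. Since $\theta_{\rm O}(\pa_1)>0>\theta_{\rm U}(\pa_1)$ and $\theta_{\rm P}(\pa_1)=0$, it suffices to find $\pa\in\ker dt\cap\ker\theta_{\rm P}$ on which both $\theta_{\rm O}$ and $\theta_{\rm U}$ are positive.

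Put $\nu_1=\mu$ and $\nu_{j+1}=\mu-1+\lambda\nu_j$; this sequence increases to $\nu_\infty$. Let $n$ be the number of steps of U, with $n=\infty$ for a cycle. Fix a small $\eps>0$, put $\nu^*=\nu_n+\eps$, and define $\pa$ by
\[
\pa b=b,\qquad\pa p=\pa y_I=\nu^*p .
\]
Since $p\lesssim b^\mu$, formula \eqref{eq:zeta} gives $|\pa|\lesssim b$.

\emph{The form of\/ {\rm U}.} By convexity and homogeneity, the derivatives of $\ln D$ in $\ln(b-x)$ and $\ln b$ are $\chi$ and $\mu-\chi$, with $0\le\chi\le1$, up to $o(1)$. Let $G_j$ be the total derivative of $\ln D_j$ along $\pa$, for the orbit of $u_3$. Then $G_1=\mu+o(1)$. If $G_j\le\nu^*$, the relation $|y_j|=D_j-p$ gives $\pa\ln|y_j|\le G_j$, and so
\[
G_{j+1}\le\mu+\chi(\lambda G_j-1)+o(1).
\]
The error from the exponent is $O(b|\ln b|)$ here, because $D_{j+1}\ge p\gtrsim b^{\nu_\infty}$. Since $\lambda\nu_j>1$ and $\lambda<1$, induction gives $G_j\le\nu_j+o(1)$ uniformly in $j$. Thus $\pa(p-D_n)=p(\nu^*-G_n)>0$.

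For a cycle, $F'=1$ gives $p=D(1-\lambda\chi+o(1))$. The form equals $\nu^*p-D(\mu-\chi+o(1))$, which is positive because $(\mu-\chi)/(1-\lambda\chi)\le\nu_\infty$.

In both cases $D_{j+1}\lesssim b^{\mu-1}D_j^\lambda$, so
\begin{equation}\label{eq:pn}
p\lesssim b^{\nu_n}.
\end{equation}

\emph{The form of\/ {\rm O}.} We have $\zeta'=\zeta$, and $\pa\zeta\le O(\zeta\,\ell(a)\,b)$ by \eqref{eq:zeta}. Indeed, $\pa|a|\ge-O(\omega(a)b)$ always, and $\pa|a|\asymp|a|$ if $\kappa>1$. By \eqref{eq:small}, it suffices to show that the first two terms of \eqref{eq:O} have sum $\gtrsim Kb/x$.

Write $K=\int_b^x(Z\circ Y)'(\xi)\,d\xi$ and differentiate under the integral, keeping $\xi-b$ fixed. With $y=Y(\xi)$, that sum is
\begin{equation}\label{eq:int}
\int_b^x\frac b\xi\Bigl(\frac{H(\xi)}{y}+o(1)\Bigr)\,dZ(y),\qquad
H=(\mu-1)y-(1-\lambda)\,\xi\Bigl(\frac{\nu^*p}{b}+Y'(\xi)-Y'(b)\Bigr).
\end{equation}
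We have $H(b)=(1-\lambda)(\nu_\infty-\nu^*)p$ and
\[
H'=(\lambda\mu-1+o(1))Y'(\xi)+(1-\lambda)\bigl(Y'(b)-\nu^*p/b\bigr).
\]
If $n=1$, then $c=0$ and $\nu^*p/b\le(1+\eps)Y'(b)$. If $n>1$, then $p/b\ll Y'(b)$ by \eqref{eq:pn}. So $H'\gtrsim Y'$, and
\[
H\ge(1-\lambda)(\nu_\infty-\nu^*)p+\Theta\,(y-p).
\]

Fix $n_0$ with $(1+\lambda)\nu_{n_0}>\nu_\infty$, and take $\eps<(\nu_\infty-\nu_{n_0})/2$. If $n\le n_0$, then $H\gtrsim y$, and we are done.

If $n>n_0$, then \eqref{eq:pn} and Lemma~\ref{lem:list}(d) give $\eta\ge2p$. So the integral extends at least to $y=3p$. Its negative part comes from $y-p\lesssim\eps p$ and is $O(\eps p^\lambda)$. The part $2p\le y\le3p$ contributes $\asymp p^\lambda$, and $H\gtrsim y$ for all $y\ge2p$. For small $\eps$ the integral is again $\gtrsim Kb/x$.

\subsection{Case (ii)}

Here $|c|\gtrsim b^{1/\lambda}$. All steps of O land in $\{y\ge0\}$, so $x^\mu\gtrsim|c|$ and $x\gg b$ along O. Put $G=Y\circ X$; then $G'(z)\asymp z^{\lambda\mu-1}$ along O. Let $p_1=G(a)$ for $a>0$, and $p_1=p$ for $a\le0$. Then $c<p_1\le0$. We normalize the forms by $w_c=1$.

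\medskip
\emph{Suppose that $p_1\le c/2$.} Along O we have $Z(y)\lesssim y^\lambda$. This is clear for $a\le0$, and for $a>0$ it follows from $G(z)-c\ge2(G(a)-c)$. Hence every landing point but the last satisfies $y\gtrsim|c|^{1/\Lambda}\gg|c|$. At such steps $(Z\circ G)'(z)\asymp z^{\Lambda-1}\ll1$. So O is a connection from $E$ to a target $\bar y$, and we are outside $\mathcal K$.

The orbit W stays in $[c,c/2]$, where $F'\lesssim b^{\mu-1/\lambda}\ll1$. So it has $w_b\asymp|c|^{1-\lambda}$, and all its error terms in \eqref{eq:form} are $O(\omega(c))$.

Let $\bar y\le|c|$ and let O end at $s_1$ or $s_2$. The last turn of O has $z^{\lambda\mu}\asymp|c|$. Hence O has $w_b\lesssim|c|^{1-1/(\lambda\mu)}\ll|c|^{1-\lambda}$ and $w_a\lesssim|c|^{1-\lambda}$. Consider the plane in $\ker dt$ on which $da$, or the form of J if it is present, vanishes. On this plane both forms are close to $dc$, and their coefficients at $db$ differ. So they are independent.

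Otherwise O ends at $I$, or $\bar y=y_1>|c|$. Then $a<0$, and J is absent, in the latter case by (R1). The orbit W misses the $z$-transversal, so $\theta_{\rm W}(\pa/\pa a)=O(\omega(c))$. The orbit O has $w_a\ge w_b$ and $w_a\gtrsim|c|^{1-1/(\lambda\mu)}\gg\omega(c)$. So the two forms are independent on the $(a,c)$-plane.

\medskip
\emph{Suppose that $p_1>c/2$.} Then $a>0$, J is absent, $X(a)\gg b$ and $|c|\asymp a^{\lambda\mu}$. Take $\pa\in\ker dt$ with $\pa a=1$ and $\pa p_1=\pa y_3=0$. Then $\pa b=O(\omega(b))$ and $\pa c\asymp-|c|/a$.

Each inner step has variation $\pa c+O(\omega(c))<0$, and the same holds for $p$. So $\theta_{\rm W}(\pa)\le0$, with equality only for the connection $p_1=y_3$ from $u_1$.

If O is the loop $p_1=0$, then $\theta_{\rm O}(\pa)=0$, and W does not start at $u_1$. Otherwise $F(|p_1|)\le|p_1|$, which gives $|p_1|^{1-\lambda}\gtrsim a^{\lambda\mu-1}$. A step of O is $y'=p_1+D$, where $D=G(z)-G(a)\ge|p_1|$. Hence $|\ln D|\lesssim|\ln z|$. We use $z-a$ as the coordinate between the steps. Since $G''\asymp G'/z$, the variation of a step is
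\[
\Theta D/z+O(D\,\ell(z))>0 .
\]
So in all cases $\theta_{\rm W}(\pa)\le0\le\theta_{\rm O}(\pa)$, and the two numbers are not both zero. Both forms are positive on $\pa/\pa c$, so they are independent.

In $\mathcal K$, the degeneracy O is the loop or a parabolic cycle. For a cycle $z\asymp a$, because $F'\ll1$ for $z\ge2a$. Take $\pa_0$ with $\pa_0t=1$ and $\pa_0a=\pa_0p_1=\pa_0y_3=0$. Then $|\pa_0\alpha|\lesssim\omega(|\alpha|)$. The computations above show, step by step, that $|\theta(\pa_0)|\lesssim\omega(a)|\theta(\pa)|$ for both forms. Because of the opposite signs, $\pa_0+u\,\pa+u'\,\pa/\pa c$ is admissible for some $u,u'=O(\omega(a))$.

This completes the proof of Lemma~\ref{lem:trans}.\qed

\section{The base homeomorphism}\label{sec:iso}

\subsection{Regularity of the strata}

Let $q\in N$ have degeneracies with equations $\delta_1,\dots,\delta_r$, and put $\rho=\max|\delta_i|$. By Lemma~\ref{lem:trans}, $r\le3$, and $S_q=\{\rho=0\}$ is near $q$ a submanifold on which $dt\ne0$. We now prove an analog of Verdier's condition.

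\begin{lemma}\label{lem:reg}
Let $\xi$ be a $C^1$ vector field near $q$, tangent to $S_q$, with $\xi t=1$. At every point $q'$ near $q$ there is an admissible vector $\xi'$ with $|\xi'-\xi|\lesssim\omega(\rho)$.
\end{lemma}

\begin{proof}
We may argue along a sequence $q'\to q$ and pass to subsequences. Since $\xi\delta_i=O(\rho)$, it suffices to check one of two properties:
\begin{itemize}
\item the normalized weight vectors $(w_i)$ in \eqref{eq:form} of the degeneracies of $q'$ have independent limits;
\item the forms of these degeneracies lie in the span of $r$ forms $d\delta_i+O(\omega(\rho))$.
\end{itemize}

Denote by $e_3$ the degeneracy of $q$ that $u_3$ forms or winds onto, if there is one. The weight of an orbit drops strongly at each passage near $L$ and after each crossing of a vanished cycle. It can grow only at a passage near $M$, after which the orbit follows $u_3$. So the limit weight vector of a degeneracy of $q'$ is supported on $e_3$ and on at most one more degeneracy of $q$. The latter is the connection that starts at the same separatrix, or the parabolic cycle that this separatrix winds onto, or the parabolic cycle that is being continued. It is different for different degeneracies of $q'$. Hence the first property holds unless two degeneracies of $q'$ run along $e_3$. Assume that they do.

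Then one of them passes close to $s_3$. The degeneracy $e_3$ is not a loop of $M$ and does not end at $I$, since otherwise both orbits would end at the same separatrix. So $e_3$ has type U. If $b>0$ at $q$, then $x$ is bounded away from zero on all orbits, which is impossible. Thus at $q$ we have $b\le0$ and $c=\bar y\in\{0,y_1\}$; let $\delta_3=c-\bar y$. For such $q$ there are no parabolic cycles, and $s_3$ does not wind off a polycycle. So $s_3$ is a connection at $q$. Denote it by $e_2$, with equation $\delta_2$.

\medskip
\emph{Case 1: $e_2$ starts at $E$.} Then $b<0$, and $X(a)<0$ if $a\ge0$. So no orbit comes back to $s_3$ after $e_3$. The two degeneracies are $c=\bar y'$ and $Y(\delta_2)=\bar y''$, for two distinct targets that merge at $q$. Hence $q$ has a degeneracy J, with equation $\delta_1$.

If it is $a=0$, we use the form $\iota$ of Lemma~\ref{lem:I}. If it is $u_1\to I$, then the small gap is $\asymp|\delta_1|^{1/\lambda}$, and its differential is proportional to a form $\iota=d\delta_1+O(\omega(\delta_1))$. In both cases the gap $g=\bar y''-\bar y'\asymp\delta_2^\mu$ satisfies $dg=O(g\,\ell(\delta_1))$ on $\ker\iota$. Also $\delta_2\lesssim|\delta_1|^{1/(\lambda\mu)}$, so $\delta_2\ell(\delta_1)\lesssim\omega(\rho)$. Modulo $\iota$, our two forms therefore span the same space as $d\delta_3+O(\omega(\rho))$ and $d\delta_2+O(\omega(\rho))$. The only other possible degeneracy of $q'$ is J, with form $\iota$. So the second property holds.

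\medskip
\emph{Case 2: $e_2$ and $e_3$ form the heart or a lune.} The point $q$ has at most one more degeneracy $e_1$, a connection from $E$ or to $I$. At most one degeneracy of $q'$ runs along $e_1$. Call the others \emph{pure}. By Lemma~\ref{lem:list}, at most one pure degeneracy differs from $e_2$ and $e_3$, and near the heart at most one runs along $e_3$. By \eqref{eq:form}, all pure forms lie in the span of two forms $d\delta_i+O(\omega(\delta_i))$, $i=2,3$.

If the non-pure degeneracy is absent or coincides with $e_1$, we are done. Otherwise it runs along $e_3$, as does a pure one. It suffices to show that its weights satisfy
\begin{equation}\label{eq:last}
w_2\,\omega(\delta_2)+w_3\,\omega(\delta_3)\lesssim w_1\,\omega(\rho).
\end{equation}
Here $a<0$ and $\delta_2=b$. Lemma~\ref{lem:list} and the monotonicity of $F$ leave three possibilities.

\begin{itemize}
\item $q$ has the heart, $e_1$ is $E\to s_1$, and $q'$ has $E\to s_2$ and W with $b>0$. Then $\delta_1^{\lambda\mu}\asymp|c|$, $b\ll\delta_1^\lambda$, and $w_1\delta_1\asymp w_2\delta_1^\lambda\asymp w_3|c|$. This gives \eqref{eq:last}.

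\item $e_1$ is $u_1\to I$, and the non-pure degeneracy is $c=y_I$. Then $w_2=0$, $|\delta_3|^\lambda\asymp|\delta_1|$, and $w_3|\delta_3|\asymp w_1|\delta_1|$. This gives \eqref{eq:last}.

\item $e_1$ is $u_1\to I$, and the non-pure degeneracy is $p=y_I$ with $b>0$. Put $\sigma=|p-\bar y|\asymp|\delta_1|^{1/\lambda}$. The pure degeneracy is U near the heart and O near the lune. So $\sigma^{1-\lambda}\gtrsim b^{\mu-1}$ by Lemma~\ref{lem:list}(c,d). Now $w_3\asymp w_1\sigma^{\lambda-1}$, $w_2\asymp w_3b^{\mu-1}\lesssim w_1$, and $|\delta_3|\lesssim\sigma+b^\mu$. So the left side of \eqref{eq:last} is $\lesssim w_1(\omega(\delta_1)+\omega(b))$.\qedhere
\end{itemize}
\end{proof}

The strata are not locally finite, but they can be arranged in finitely many layers. Let $\rk(q)$ be the following triple: the number of polycycles with two edges, the number of loops and parabolic cycles, and $r$. We order these triples lexicographically and number them by integers.

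\begin{lemma}\label{lem:rank}
Near $q$ we have $\rk\le\rk(q)$, with equality exactly on $S_q$.
\end{lemma}

\begin{proof}
A polycycle with two edges at $q'$ continues one at $q$, and a point with such a polycycle has no loops or parabolic cycles outside it. If $q$ has no such polycycle, then every loop or parabolic cycle of $q'$ continues one of $q$. So the first two entries drop unless all polycycles and parabolic cycles of $q$ persist.

Suppose that they persist. Then the separatrices that wind onto or off them are still trapped. Every other connection of $q'$ begins along a connection of $q$ and ends along one; these two are not edges of polycycles. Different connections have different first edges and different last edges. So $r$ does not increase. If $r$ is unchanged, the passage from the first edge to the last one is a permutation. A nontrivial cycle of it would give a polycycle of $q$ containing these edges. Hence the permutation is trivial, and $q'\in S_q$.
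\end{proof}

Thus $S_i=\{\rk=i\}$ is a submanifold, closed in $\{\rk\le i\}$, and the latter set is open. The components of the $S_i$ are the \emph{strata}. Along a stratum, the cycles and the itineraries of all separatrices do not change. Indeed, the degeneracies persist, no new ones appear, and all other types of limit behavior are stable.

\subsection{The isotopy}

We construct the following objects by descending induction on $i$:
\begin{itemize}
\item a $C^1$ vector field $\xi_i$ near $S_i$ that is tangent to $S_i$ and has $\xi_it=1$;
\item a neighborhood $U_i$ of $S_i$, closed in $\{\rk\le i\}$, and a continuous function $C_i>0$ on it.
\end{itemize}
For $q\in U_i\setminus S_i$, let $B_i(q)$ be the open ball of radius $C_i(q)\,\omega(\dist(q,S_i))$ centered at $\xi_i(q)$. We start with $U_\infty=\mathcal K$ and $B_\infty(q)=\{\xi:|\xi\alpha|<C\omega(|\alpha|)\}$. We require that
\begin{enumerate}
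\item[(1)] every set $B_i(q)$ contains an admissible vector;
\item[(2)] $B_i(q)\subset B_j(q)$ for $j>i$, whenever both are defined;
\item[(3)] $\xi_i(q)\in B_j(q)$ for $j>i$ and $q\in S_i\cap U_j$.
\end{enumerate}

For $i=\infty$, property (1) is Lemma~\ref{lem:trans}. Suppose that the objects with indices greater than $i$ are constructed. By (1) and (2), at each $q\in S_i$ there is an admissible vector lying in all the sets $B_j(q)$ defined there. These sets are open and convex, they vary continuously, and the $U_j$ are closed. So a partition of unity gives $\xi_i$ with property (3). Lemma~\ref{lem:reg} gives $C_i$ with property (1) near $S_i$. Shrinking $U_i$ gives (2).

Define the vector field $\mathcal X$ on $N$ by $\mathcal X=\xi_i$ on $S_i$. By (3), it is continuous, and $|\mathcal X\delta_i|\lesssim\omega(\rho)$ near every point. Since $\int_0ds/\omega(s)=\infty$, an integral curve can neither enter nor leave a stratum. On each stratum $\mathcal X$ is smooth. So integral curves are unique, and therefore depend continuously on the initial point.

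No integral curve tends to $\{\alpha=0\}$. On a stratum with $a<0$ the index $k$ is constant, so $|a|$ is bounded below. On a stratum with $a\ge0$ outside $\mathcal K$, the separatrix $E$ makes a fixed finite number of turns on the outer branch, so $|\alpha|$ is bounded below. In $\mathcal K$ we have $|\mathcal X\alpha|\lesssim\omega(|\alpha|)$.

It follows that curves starting sufficiently close to $\{\alpha=0\}$ never reach a given sphere $\{|\alpha|=\eps\}$. Otherwise the points where they first reach it would have a limit point. The curve through that point stays away from $\{\alpha=0\}$, which contradicts continuous dependence.

Hence the flow of $\mathcal X$ from $t=0$ to $t=1$, extended by $0\mapsto0$, is a germ of a homeomorphism $h$ of $(\mathbb R^3,0)$. The points $(\alpha,0)$ and $(h(\alpha),1)$ lie in one stratum.

\subsection{Equivalence of the phase portraits}\label{sec:LMF}

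We use Fedorov's theorem \cite{Fed,GI}, as in \cite{IMS2}. Consider a field with hyperbolic singular points and finitely many cycles. Draw a closed transversal near each sink, each source, each side of a cycle and each monodromic side of a polycycle. The singular points, the cycles, these transversals and the separatrices cut at them form an oriented labeled graph, the \emph{LMF graph}. The theorem says that two fields with isotopic LMF graphs are orbitally topologically equivalent.

Choose a small neighborhood $\mathcal U$ of $\gamma$ whose complement consists of three discs: $D_E$ outside $\gamma$, $D_I$ inside the tear, and $D_H$ inside the heart. The first two are bounded by closed transversals. On the discs $v_0$ is Morse--Smale, so its graph there persists under perturbation.

The orbits other than $I$ that enter $D_I$ form one strip. They tend to one hyperbolic attractor, which also attracts both unstable separatrices of the saddle $I$. The situation in $D_E$ is symmetric. A separatrix that passes between $\mathcal U$ and $D_H$ does so next to a free separatrix of $M$, and has the same limit set in $D_H$.

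Therefore the LMF graph of $v_\alpha$ is obtained from the graph of $v_0$ in the discs and the graph of the flow in $\mathcal U$ by a fixed rule. The separatrices that leave $\mathcal U$ are continued along these strips, in the order in which they cross the boundary.

\begin{proof}[Proof of the ``if'' part of Theorem~\ref{thm:main}]
Reflecting the second family if necessary, we may assume that the equivalence of $v_0$ and $\tilde v_0$ preserves orientation. It identifies their graphs in the three discs. The rule above then assigns a graph to every $q\in N$. Along a stratum, the cycles and the truncated separatrices in $\mathcal U$ vary continuously with constant itineraries, so this graph varies by an isotopy. Hence the LMF graphs of $v_\alpha$ and $\tilde v_{h(\alpha)}$ are isotopic, and the two fields are equivalent.
\end{proof}

\section{The invariants}\label{sec:inv}

Let $h$ be a weak equivalence of two Diophantine families. Then $v_0$ and $\tilde v_0$ are equivalent. We do not assume that the conjugacies respect the names of the saddles, so we describe the relevant sets in topological terms.

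We use one elementary fact, cf.\ \cite[Proposition~3.1]{IMS1}. If $A$ is irrational and $\lceil Ak+\sigma\rceil=\lceil\tilde Ak+\tilde\sigma\rceil$ for all large $k$, then $A=\tilde A$ and $\sigma=\tilde\sigma$.

\subsection{The line of hearts}

We first recall the argument of \cite{IKS,GK}. The line $b=c=0$ is the set where the field has a non-monodromic polycycle with two vertices. Its half $a<0$ contains two monotone sequences converging to zero \cite[Lemma~1]{IKS}. At the point $i_k$ there is a connection $u_1\to I$ of index $k$, which leaves the polycycle. At the point $e_m$ we have $z_m=0$, a connection which enters it. So $h$ preserves both sequences.

Moving $\tilde z_I$ and $\tilde z_E$ along their separatrices, we may assume that $h(i_k)=\tilde i_k$ and $h(e_m)=\tilde e_m$. By Lemma~\ref{lem:asym} and \eqref{eq:dio}, for large $k$ the first point $e_m$ that is closer to zero than $i_k$ has $m=\lceil Ak+\tau\rceil$. Hence $A=\tilde A$, and $\tau=\tilde\tau$ in this numbering.

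\subsection{Two sequences of arcs}

In the sector $\{b=0,\ a<0,\ 0<c<y_1\}$ consider the sets
\[
\Gamma_k=\{c=y_I,\ \text{the index equals }k\},\qquad C_m=\{z_m=0\}.
\]
Their forms are close to $dc$, so they are graphs over the $a$-axis. They are bounded away from the origin and can end only on the boundary of the sector. By \eqref{eq:zeta}, $\zeta/|a|$ is monotone along the sides of the sector for a fixed index, so each side has one point with J of a given index. It follows that $\Gamma_k$ is an arc from $i_k$ to a point of the side $c=y_1$, where $\zeta\to0$. Likewise, $C_m$ is an arc issuing from $e_m$.

\begin{lemma}
The germ $h$ takes $\Gamma_k$ to $\tilde\Gamma_k$ and $C_m$ to $\tilde C_m$.
\end{lemma}

\begin{proof}
Consider chains of two connections $S_1\to S_2\to S_3$ through three distinct saddles. The possible chains are $ELM$, $EML$, $ELI$, $EMI$, $MLI$ and $LMI$. We use the discs of Section~\ref{sec:LMF}.

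Require that the second unstable separatrix of $S_1$ have the same $\omega$-limit set as an unstable separatrix of $S_3$. This fails for $S_1=E$, whose second separatrix stays in $D_E$. It fails for $MLI$, where the two limit sets lie in $D_H$ and $D_I$. It holds for $LMI$. So the set $\bigcup\Gamma_k$ is topologically distinguished. Its component adjacent to $i_k$ is $\Gamma_k$.

Now require that the second stable separatrices of $S_2$ and $S_3$ have the same $\alpha$-limit set. This fails for $S_3=I$, whose second separatrix stays in $D_I$. For $ELM$ and $EML$ it means that the second stable separatrix of $L$ comes from $D_H$. The separatrix $s_1$ never does in these chains: it comes from $D_E$ if $a<0$, and stays near the loop otherwise. The separatrix $s_2$ does exactly when $c>0$. So the condition defines the union of $\bigcup C_m$ and a subset of $\{b<0,\ c=y_1>0\}$. The only component of this set adjacent to $e_m$ is $C_m$.
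\end{proof}

Let $m_k$ be the least $m$ for which $C_m$ meets $\Gamma_k$. By the lemma, $m_k=\tilde m_k$ for large $k$.

\begin{lemma}
For large $k$ we have $m_k=\lceil A(k-1)+\tau+\varphi\rceil$.
\end{lemma}

\begin{proof}
Put $l_0=\lambda^{1-k}T_I$ and fix $n$ with $\Lambda^{n-2}>R$. By Lemma~\ref{lem:asym}(a), on $\Gamma_k$ we have
\[
l\ge l_0-O(1),\qquad l'\ge l_0/\lambda-O(1).
\]
Both are equalities at a point where $\zeta^\lambda=|a|$. The function $l\,\psi^n(l'/l)$ is nondecreasing in $l$ and in $l'$. So by Lemma~\ref{lem:asym}(c), the infimum of $|\ln z^{(n)}|$ on $\Gamma_k$ is $\Lambda^{-n}Rl_0+O(1)$, and $|\ln z^{(n)}|$ tends to infinity at the far end of the arc.

The set $C_m$ is given by $z_{m-n}=z^{(n)}$. By Lemma~\ref{lem:asym}(b), $|\ln z_{m-n}|=\Lambda^{m-n}T_E+O(1)$ on $\Gamma_k$ whenever $\Lambda^mT_E\le\Lambda Rl_0$. By \eqref{eq:dio}, $|\Lambda^mT_E-Rl_0|\to\infty$ as $k\to\infty$, uniformly in $m$. So $m_k$ is the least $m$ with $\Lambda^mT_E>Rl_0$.
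\end{proof}

Since $A=\tilde A$ and $\tau=\tilde\tau$, we conclude that $\varphi=\tilde\varphi$.

\subsection{The characteristic numbers}

\begin{lemma}\label{lem:phi}
The pair $(A,\varphi)$ determines $\lambda$ and $\mu$.
\end{lemma}

\begin{proof}
Let $j\ge1$ be the first index with $\psi^j(1/\lambda)\le1$. Then $j-1<\varphi\le j$, so $j$ is determined by $\varphi$, and
\[
\Lambda^\varphi=R=\lambda^{j-1}+(1-\lambda)\frac{\Lambda^j-\lambda^j}{\Lambda-\lambda}.
\]
Put $\Lambda=e^u$ and $\lambda=e^{-Au}$. After multiplication by $\Lambda-\lambda$ this equation becomes $G(u)=0$, where
\[
G(u)=-\Lambda^{\varphi+1}+\Lambda^j-\lambda\Lambda^j+\lambda\Lambda^\varphi+\Lambda\lambda^{j-1}-2\lambda^j+\lambda^{j+1}=\sum c_ie^{s_iu}.
\]
We show that $G$ has at most one positive root, by Laguerre's form of the rule of signs.

Order the exponents $s_i$ decreasingly. The partial sums of the coefficients are $-1,0,-1,0,1,-1,0$ for $j\ge2$, and $-1,1,0,1,-1,0$ for $j=1$. Since $G(0)=G'(0)=0$, the function $\Phi(s)=\sum c_i\max(s_i-s,0)$ has compact support. As $s$ decreases, its slopes are the partial sums above. So $\Phi$ first decreases from zero, then increases, and then decreases to zero. Hence it changes sign exactly once, at some point $s_0$. The function
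\[
u^{-2}e^{-s_0u}G(u)=\int e^{u(s-s_0)}\Phi(s)\,ds
\]
is therefore strictly monotone for $u>0$. So $u$ is determined, and with it $\lambda$ and $\mu=\Lambda/\lambda^2$.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{thm:main}]
We have shown that $A=\tilde A$, $\tau=\tilde\tau\bmod(1,A)$ and $\varphi=\tilde\varphi$. By Lemma~\ref{lem:phi}, $\lambda=\tilde\lambda$ and $\mu=\tilde\mu$.
\end{proof}

\end{document}
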